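\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[A short proof of the spectral gap bound]{A short proof of the bound for the positivity probability of a stationary Gaussian process with spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feldheim, Feldheim, Jaye, Nazarov, and Nitzan proved that a centered continuous stationary Gaussian process with no spectral mass in $[-\delta,\delta]$ is non-negative on $[0,L]$ with probability at most $e^{-c\delta^2L^2}$. We give a short elementary proof, with $c=\frac1{800}$, that treats the whole spectrum at once.
\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous stationary Gaussian process $f$ on $\R$ with spectral measure $\mu$. Throughout the paper, $f$ has mean zero and does not vanish identically. We ask how unlikely it is that $f$ takes no negative values on $[0,L]$. The works \cite{FF}, \cite{KK} and \cite{FFN} tie the answer to the amount of mass that $\mu$ carries near the origin. The extreme case, when there is no such mass at all, is covered by the main theorem of Feldheim, Feldheim, Jaye, Nazarov, and Nitzan \cite{FFJNN}. Our aim is to give a short proof of that theorem, which reads as follows.

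\begin{theorem}
\label{gap}
If $\delta>0$ and $\mu([-\delta,\delta])=0$, then for every $L>0$,
\begin{equation}
\mathcal P\{f\ge 0\text{ on }[0,L]\}\le e^{-c\delta^2L^2}\,,
\label{main}
\end{equation}
where $c>0$ is an absolute constant. One can take $c=\frac1{800}$.
\end{theorem}

The order $L^2$ in the exponent is optimal by \cite[Theorem 2]{FFJNN}. Our argument also gives the version of Theorem \ref{gap} for processes on $\Z$; see Section \ref{discrete}.

A bound of the form $e^{-cL^2}$ was first obtained in \cite{FFN}, for measures $\mu$ with a non-trivial absolutely continuous part. When $\mu$ is also compactly supported, it was extended in \cite{FFP} to the event that $f$ has few zeros. The only earlier proof of Theorem \ref{gap} in full generality that we know of is the one in \cite{FFJNN}, and we borrow its overall scheme, as explained in Section \ref{idea}. The new ingredient is Lemma \ref{mainlem}, a deterministic inequality valid at all frequencies outside the gap. It makes the dyadic decomposition of \cite{FFJNN} unnecessary, together with the splitting of $f$ into independent processes, the infinite convolution, the choice of a dominant scale, and the conditioning on the other scales. It also replaces the case analysis of roots and the separate damping polynomial in the main lemma of that paper.

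\section{Basic facts about Gaussian processes}

We write $\|X\|=(\mathcal E[X^2])^{1/2}$ and measure distances between random variables in this norm. We also put
$$
\widehat\nu(y)=\int_\R e^{2\pi ixy}\,d\nu(x)\,,\qquad
\sinc y=\int_{-1/2}^{1/2}e^{2\pi ixy}\,dx=\frac{\sin\pi y}{\pi y}\,.
$$
The spectral measure is defined by $\mathcal E[f(x)f(x')]=\widehat\mu(x-x')$. The integrals of $f$ against finite compactly supported real measures $\nu$ are limits of Riemann sums, so they are centered and jointly Gaussian. By Fubini's theorem,
\begin{equation}
\Bigl\|\int_\R f\,d\nu\Bigr\|^2=\int_\R|\widehat\nu|^2\,d\mu\,.
\label{iso}
\end{equation}
In the same way, $g(x)=\int_x^{x+1}f(s)\,ds$ is a continuous stationary Gaussian process with spectral measure $d\mu_g(y)=\sinc^2y\,d\mu(y)$.

We need two standard estimates. The first is the tail bound: if $Y$ is a centered Gaussian variable, $\varepsilon,t>0$ and $\|Y\|\le\varepsilon/t$, then
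\begin{equation}
\mathcal P\{Y>\varepsilon\}\le\tfrac12e^{-t^2/2}\,.
\label{tail}
\end{equation}
For the second, let $X_1,\dots,X_n$ be centered and jointly Gaussian, and let each $X_j$ be at distance at least $\sigma>0$ from the linear span of its predecessors. Given the predecessors, $X_j$ is Gaussian with variance at least $\sigma^2$, so its conditional density is at most $\frac1{\sqrt{2\pi}\,\sigma}\le\frac1{2\sigma}$. Hence
\begin{equation}
\mathcal P\{0\le X_j\le\varepsilon\text{ for all }j\}\le\Bigl(\frac{\varepsilon}{2\sigma}\Bigr)^n\,.
\label{cube}
\end{equation}

\section{The idea of the proof}
\label{idea}

The following scheme comes from \cite{FFJNN}. The degeneracy of $n$ consecutive values of a stationary sequence is measured by a number $\sigma$, which is the norm of an extremal polynomial $P$ in $L^2$ of the spectral measure. One modifies $P$ root by root to get the Fourier transform of a non-negative measure. Convolving this measure with a flat window, one obtains a Gaussian variable $Y$ that dominates the $n$ values whenever the process is non-negative, while $\|Y\|$ is exponentially small compared to $\sigma$. Then (\ref{tail}) and (\ref{cube}) give a bound from which the unknown $\sigma$ cancels.

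In \cite{FFJNN} the modified factors are again polynomials, so the measure sits on a lattice. Its Fourier transform is then periodic and cannot be small everywhere outside the gap. This is why the spectrum is handled there one dyadic band at a time.

We use measures with densities instead. A factor $e^{2\pi iy}-re^{2\pi i\theta}$ of $P(e^{2\pi iy})$, where $r\ge0$ and $|\theta|\le\frac12$, is replaced by
$$
\frac{\sin\pi(y-\theta)\,\sin\pi(y+\theta)}{\pi^2(y^2-\theta^2)}\,.
$$
The numerator is bounded in absolute value by the original factor for every real $y$. The denominator turns the ratio into the Fourier transform of a non-negative function, and it also makes the ratio small away from the origin. The function in question is classical: it is the trigonometric (or exponential) B-spline of order two, see \cite{S} and \cite{UB}. The little that we need about it is checked below.

\section{The main lemma}

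\begin{lemma}
\label{mainlem}
For every monic polynomial $P$ of degree $n\ge1$, there is a probability measure $\nu$ on $[-n,n]$ such that
$$
|\widehat\nu(y)|\le 10^{-n}\,|P(e^{2\pi iy})|\qquad\text{for all real $y$ with }|y|\ge2\,.
$$
\end{lemma}

\begin{proof}
We may convolve the measures corresponding to the linear factors of $P$, so it is enough to consider $P(z)=z-re^{2\pi i\theta}$ with $r\ge0$ and $|\theta|\le\frac12$. Passing to the imaginary part, we get
\begin{equation}
|P(e^{2\pi iy})|=\bigl|e^{\pi i(y-\theta)}-re^{-\pi i(y-\theta)}\bigr|\ge|\sin\pi(y-\theta)|\,.
\label{sine}
\end{equation}

Let $u(x)=e^{-2\pi i\theta x}$ for $|x|\le\frac12$ and $u(x)=0$ otherwise. The function $B=u*\bar u$ vanishes outside $[-1,1]$, and for $|x|\le1$,
\begin{align*}
B(x)&=\int_\R u\bigl(\tfrac x2+s\bigr)\,\bar u\bigl(\tfrac x2-s\bigr)\,ds
=\int_{|s|\le\frac{1-|x|}2}e^{-4\pi i\theta s}\,ds\\
&=(1-|x|)\sinc\bigl(2\theta(1-|x|)\bigr)\ge0\,,
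\end{align*}
because $\sinc$ is non-negative on $[-1,1]$. Moreover,
$$
\widehat B(y)=\sinc(y-\theta)\sinc(y+\theta)\,,\qquad
\widehat B(0)=\sinc^2\theta\ge\frac4{\pi^2}\,.
$$
Thus $d\nu(x)=B(x)\,dx/\widehat B(0)$ is a probability measure on $[-1,1]$. For $|y|\ge2$, inequality (\ref{sine}) gives
\[
|\widehat\nu(y)|\le\frac{|\sin\pi(y-\theta)|}{4(y^2-\theta^2)}\le\frac1{10}\,|P(e^{2\pi iy})|\,.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{gap}}
\label{proof}

Replacing $f(x)$ by $f(2x/\delta)$ and $L$ by $\delta L/2$, we may assume that $\delta=2$. Fix an integer $n\ge1$ and let $S$ be the event that $f\ge0$ on $[-2n,3n]$. We will show that
\begin{equation}
\mathcal P\{S\}\le e^{-n^2/2}\,.
\label{goal}
\end{equation}

Put $g(x)=\int_x^{x+1}f(s)\,ds$ and note that $\mu_g([-2,2])=0$. Let $\sigma$ be the distance from $g(n)$ to the linear span of $g(0),\dots,g(n-1)$. By (\ref{iso}) applied to $g$, there is a real polynomial $P(z)=z^n+\sum_{j=0}^{n-1}a_jz^j$ such that
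$$
\sigma^2=\Bigl\|g(n)+\sum_{j=0}^{n-1}a_jg(j)\Bigr\|^2=\int_\R|P(e^{2\pi iy})|^2\,d\mu_g(y)\,.
$$
Take the measure $\nu$ given by Lemma \ref{mainlem} for this $P$, and define
$$
Y=\sum_{j=-n}^{2n-1}\int_\R g(j+t)\,d\nu(t)=\int_\R\Bigl[\int_{t-n}^{t+2n}f(s)\,ds\Bigr]\,d\nu(t)\,.
$$
Each of the $3n$ terms of the sum has norm $\bigl(\int_\R|\widehat\nu|^2\,d\mu_g\bigr)^{1/2}\le10^{-n}\sigma$. Since $3n^2\le5^n$, it follows that
\begin{equation}
\|Y\|\le3n\,10^{-n}\sigma\le\frac{2^{-n}\sigma}n\,.
\label{small}
\end{equation}
On the other hand, $[0,n]\subset[t-n,t+2n]\subset[-2n,3n]$ whenever $|t|\le n$. So on $S$ we have $Y\ge\int_0^nf(s)\,ds$, and therefore
\begin{equation}
0\le g(j)\le Y\qquad\text{for }j=0,\dots,n-1\,.
\label{dom}
\end{equation}

If $\sigma=0$, then $Y=0$ almost surely. By (\ref{dom}) and the continuity of $f$, this forces $f(0)=0$ almost surely on $S$. As $f(0)$ is a non-degenerate Gaussian variable, $\mathcal P\{S\}=0$.

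Suppose that $\sigma>0$. By stationarity, for $0\le j<n$, the distance from $g(j)$ to the span of $g(0),\dots,g(j-1)$ equals the distance from $g(n)$ to the span of $g(n-j),\dots,g(n-1)$, which is at least $\sigma$. Put $\varepsilon=2^{-n}\sigma$. Combining (\ref{small}) and (\ref{dom}) with (\ref{tail}) and (\ref{cube}), we obtain
\begin{align*}
\mathcal P\{S\}&\le\mathcal P\{Y>\varepsilon\}+\mathcal P\{0\le g(j)\le\varepsilon\text{ for }j=0,\dots,n-1\}\\
&\le\tfrac12e^{-n^2/2}+2^{-n(n+1)}\le e^{-n^2/2}\,,
\end{align*}
which is (\ref{goal}).

If $L\ge5$, then stationarity and (\ref{goal}) with $n=\lfloor L/5\rfloor\ge L/10$ yield
$$
\mathcal P\{f\ge0\text{ on }[0,L]\}\le e^{-L^2/200}\,.
$$
For $L<5$ the same bound holds because $\mathcal P\{f(0)\ge0\}=\frac12<e^{-1/8}$. Since $\delta=2$, this is (\ref{main}) with $c=\frac1{800}$. \qed

\section{The case of discrete time}
\label{discrete}

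This section is not needed for Theorem \ref{gap}. Let $f$ be a stationary Gaussian process on $\Z$ whose spectral measure $\mu$, now a measure on $[-\frac12,\frac12]$, vanishes on $[-\delta,\delta]$, where $0<\delta<\frac12$. We claim that
\begin{equation}
\mathcal P\{f\ge0\text{ on }[0,L]\cap\Z\}\le e^{-\delta^2L^2/3200}\,.
\label{mainZ}
\end{equation}
We cannot rescale time here, so we replace the unit intervals by blocks of $M=\lceil3/\delta\rceil\le4/\delta$ integers, and $\sinc y$ by $D(y)=\frac{\sin\pi My}{\sin\pi y}$.

The counterpart of Lemma \ref{mainlem} says that for every monic $P$ of degree $n$, some probability measure $\nu$ on $[-nM,nM]\cap\Z$ satisfies
$$
|\widehat\nu(y)|\le10^{-n}|P(e^{2\pi iMy})|\qquad\text{for }\delta\le|y|\le\tfrac12\,.
$$
Again, it suffices to consider $P(z)=z-re^{2\pi iM\theta}$ with $r\ge0$ and $|\theta|\le\frac1{2M}$. Let $u$ be the restriction of $e^{-2\pi i\theta x}$ to the $M$ points $-\frac{M-1}2,-\frac{M-3}2,\dots,\frac{M-1}2$. The discrete convolution $B=u*\bar u$ is supported on the integers $x$ with $|x|<M$, where
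$$
B(x)=\frac{\sin2\pi\theta(M-|x|)}{\sin2\pi\theta}\ge0
$$
(for $\theta=0$ the ratio means $M-|x|$). Also, $\widehat B(y)=D(y-\theta)D(y+\theta)$ and $\widehat B(0)=D(\theta)^2\ge4M^2/\pi^2$. If $\delta\le|y|\le\frac12$, then both numbers $y\pm\theta$ are at distance at least $\frac5{2M}$ from $\Z$, so $|\sin\pi(y\pm\theta)|\ge\frac5M$. Let $\nu$ have masses $B(x)/\widehat B(0)$. Using (\ref{sine}) with $My$ and $M\theta$ in place of $y$ and $\theta$, we get
$$
|\widehat\nu(y)|\le\frac{\pi^2}{100}\,|\sin\pi M(y-\theta)|\le\frac1{10}\,|P(e^{2\pi iMy})|\,,
$$
as required.

Now let $g(x)=f(x)+\dots+f(x+M-1)$, which has spectral measure $D^2\mu$. Define $\sigma$ and $P$ as in Section \ref{proof}, using $g(jM)$ in place of $g(j)$, so that $\sigma^2=\int|P(e^{2\pi iMy})|^2D(y)^2\,d\mu(y)$. Put
$$
Y=\sum_{j=-n}^{2n-1}\int g(jM+t)\,d\nu(t)\,.
$$
Then (\ref{small}) holds, and (\ref{dom}) holds for $g(jM)$ on the event that $f\ge0$ on $[-2nM,3nM]\cap\Z$. The rest of Section \ref{proof} applies with $L/M$ in place of $L$. It gives the bound $e^{-L^2/(200M^2)}$, and (\ref{mainZ}) follows.

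\end{document}
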